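\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title[Maximal local time in a L\'evy environment]{Short proofs for the almost sure
behavior of the maximal local time in a spectrally negative L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 60J55, 60G51}
\keywords{Diffusion in a random potential, local time, L\'evy process, exponential
functional, Esscher transform.}

\begin{document}

\begin{abstract}
We consider a sub-ballistic diffusion in a spectrally negative L\'evy environment.
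V\'echambre proved that the largest values of its maximal local time are governed by
the left tail of the exponential functional of the environment conditioned to stay
positive, and that the smallest values are of order $t/\log\log t$. We give short
proofs of both theorems, with no decomposition of the environment into valleys. The
assumptions of unbounded variation and of finite moments turn out to be unnecessary.
As by-products, we prove V\'echambre's conjecture on environments of bounded
variation, with the value of the constant, and we sharpen the upper bound for the
$\liminf$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extreme values of the maximal local time of a transient
diffusion in a random potential. The potential $(V(x),\ x\in\mathbb{R})$ is a L\'evy
process with $V(0)=0$ and without positive jumps. We assume that it is not the
opposite of a subordinator and that it tends to $-\infty$ at $+\infty$. Its Laplace
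exponent $\Psi$, defined by
\[ \E\big[e^{\lambda V(x)}\big]=e^{x\Psi(\lambda)},\qquad x,\lambda\ge 0, \]
then has a unique positive root $\kappa$. Given $V$, the diffusion $X$ starts from $0$
and has generator $\frac12 e^{V}\frac{d}{dx}\big(e^{-V}\frac{d}{dx}\big)$. We write
$\LL(t,x)$ for its local time, taken continuous in $t$ and c\`adl\`ag in $x$, and we put
\[ \LL^*(t):=\sup_{x\in\mathbb{R}}\LL(t,x). \]

The model goes back to Schumacher \cite{Schumacher} and Brox \cite{Brox}. In our
setting $X$ tends to $+\infty$, and $X(t)$ is of order $t^\kappa$ when $0<\kappa<1$.
This is due to Kawazu and Tanaka \cite{KT} for a drifted Brownian potential and to Singh
\cite{Singh} in general. For a Brownian potential without drift, Shi \cite{Shi} and Diel
\cite{Diel} showed that $\LL^*(t)/t$ oscillates between the orders $1/\log\log\log t$
and $\log\log\log t$. Gantert and Shi \cite{GS} proved that a transient random walk in
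random environment with zero speed spends, infinitely often, a positive fraction of its
time at one site. For a drifted Brownian potential with $0<\kappa<1$, Devulder
\cite{Dev} proved that $\limsup\LL^*(t)/t=+\infty$ and gave bounds on the small values.
The limit law of $\LL^*(t)/t$ was found in \cite{ADV} for that potential, and in
\cite{Vpath} for L\'evy potentials.

The exact renormalizations for $0<\kappa<1$ were obtained by V\'echambre \cite{V}. His
proof cuts the potential into valleys of height about $\log t$, and takes from
\cite{Vpath} an approximation of their contributions by an \emph{iid} sequence. The
valley occupied at time $t$ escapes this approximation and needs a separate quenched
analysis. We know of no other proof. Here we give one that uses no lemma of \cite{V} or
\cite{Vpath}. For the main theorem, on the $\limsup$, it needs only the textbook facts
listed in Subsection \ref{facts}. We do not return to the case $\kappa>1$, which is
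treated in \cite{V} by a different method.

\subsection{Main results}

Let $V^\uparrow$ be $V$ conditioned to stay positive, and let
\[ I=I(V^\uparrow):=\int_0^{\infty}e^{-V^\uparrow(x)}\,dx . \]
With $I'$ an independent copy of $I$, we define
\[ \II:=\begin{cases} I & \text{if $V$ has jumps,}\\
I+I' & \text{if $V$ has no jumps, that is, if $V$ is a drifted Brownian motion.}
\end{cases} \]
In the second case $\II$ is the variable called $\mathcal{R}$ in \cite{V}. Almost sure
statements refer to the joint law $\P$ of $V$ and $X$.

\begin{theo}\label{thsup}
Assume that $0<\kappa<1$, and let $\gamma>1$ and $C_0>0$.
\begin{itemize}
\item If $\P(\II\le x)\le\exp(-C_0x^{-1/(\gamma-1)})$ for all small $x$, then almost surely
\[ \limsup_{t\to\infty}\frac{\LL^*(t)}{t(\log\log t)^{\gamma-1}}\le C_0^{1-\gamma}. \]
\item If $\P(\II\le x)\ge\exp(-C_0x^{-1/(\gamma-1)})$ for all small $x$, then almost surely
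\[ \limsup_{t\to\infty}\frac{\LL^*(t)}{t(\log\log t)^{\gamma-1}}\ge C_0^{1-\gamma}. \]
\end{itemize}
\end{theo}

This is Theorem 1.2 of \cite{V}, where it is also assumed that $V$ has unbounded
variation and that $V(1)$ has a finite moment of some order larger than $1$. Theorems 1.4
and 1.5 of \cite{V} follow, as they do there, by inserting the tail estimates of
\cite{Vexp}.

\smallskip
\textbf{Example.} If $\Psi(\lambda)\sim c_0\lambda^\alpha$ at infinity, with
$1<\alpha\le2$, then $-\log\P(I\le x)\sim(\alpha-1)(c_0x)^{-1/(\alpha-1)}$ as $x\to0$
\cite[Corollary 1.6]{Vexp}. When $V$ has jumps, the $\limsup$ with $\gamma=\alpha$ is
therefore $c_0/(\alpha-1)^{\alpha-1}$. For $W_\kappa$, the standard Brownian motion with
drift $-\kappa/2$, one gets $-\log\P(\II\le x)\sim 8/x$, and the $\limsup$ with
$\gamma=2$ is $1/8$.
\smallskip

If $V$ has bounded variation, then $V(x)=dx-S(x)$ for $x\ge 0$, where $d>0$ and $S$ is a
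subordinator without drift. Conjecture 1.8 of \cite{V} predicts that
$\limsup\LL^*(t)/t$ is then positive and finite. The same proof gives its value.

\begin{theo}\label{thbv}
If $0<\kappa<1$ and $V$ has bounded variation, then
$\limsup_{t\to\infty}\LL^*(t)/t=d$ almost surely.
\end{theo}

For the small values we need the entire function
\[ F(\theta):=\sum_{j\ge0}\frac{(-\theta)^j}{\Psi(1)\Psi(2)\cdots\Psi(j)} . \]
When $V$ has unbounded variation, $\hat V^\uparrow$ denotes $-V$ conditioned to stay
positive, and $I(\hat V^\uparrow)$ is defined like $I(V^\uparrow)$.

\begin{theo}\label{thinf}
Assume that $0<\kappa<1$. Then $F$ has a smallest positive zero $\theta_*$, and almost surely
\begin{equation}\label{inf1}
0<\liminf_{t\to\infty}\frac{\LL^*(t)}{t/\log\log t}\le\theta_* .
\end{equation}
If $V$ has unbounded variation, then
\begin{equation}\label{inf2}
\theta_*\le\frac{1-\kappa}{\kappa\,\big(\E[I(V^\uparrow)]+\E[I(\hat V^\uparrow)]\big)} .
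\end{equation}
\end{theo}

This contains Theorem 1.9 of \cite{V}, whose upper bound is the right-hand side of
\eqref{inf2}. We do not determine the exact value of the $\liminf$.

\smallskip
\textbf{Example.} For $W_\kappa$ we have $\Psi(j)=j(j-\kappa)/2$. Hence
$\theta_*=j_{-\kappa}^2/8$, where $j_{-\kappa}$ is the first positive zero of the Bessel
function of order $-\kappa$. For $\kappa=1/2$ this is $\pi^2/32$, while the bound of
\cite{V} is $3/8$.

\subsection{Sketch of proofs and organisation of the paper}

When the local time at a site $y$ is large, the time spent near $y$ is close to that
local time multiplied by $\int e^{V(y)-V(x)}dx$. The large values of $\LL^*(t)/t$ thus
come from sites where this integral is small.

For the upper bound in Theorem \ref{thsup} we take a union bound over the sites of a
fine grid. A site can collect a large local time only if the potential rises high on its
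right. This requirement puts the weight $e^{\kappa V}$ on the environment, and under that
weight the integral above is comparable with $\II$. The estimate holds whether or not
the diffusion has left the trap, so there is no last valley to discuss.

For the lower bound we read the environment as a sequence of trials, each of which may
produce a trap. When the diffusion leaves a trap, the local time at the bottom and the
elapsed time have explicit quenched means. The Cauchy--Schwarz inequality shows that
their ratio is almost as large as the ratio of the means with probability bounded below.
The conditional Borel--Cantelli lemma then concludes.

For Theorem \ref{thinf} we view the local time at a hitting time as a Markov process in
space. A Lyapunov function gives the lower bound, and an approximate martingale built
from $F$ gives the upper bound.

Several ingredients are borrowed. The Ray--Knight comparison of nearby local times is
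used in \cite{ADV,V}, and Borel--Cantelli along sparse independent stretches is used in
\cite{V}. Exponential tilting at $\kappa$ is Cram\'er's classical device; see \cite{ESZ}
for its use in random environments. The Markov process is that of Singh \cite{Singh}, a
continuous version of the branching process of Kesten, Kozlov and Spitzer \cite{KKS}. The
series $F$ was introduced by Patie \cite{Patie} for self-similar Markov processes, whose
upper envelope Pardo \cite{Pardo} had related to the left tail of $I(V^\uparrow)$.
Comparisons close to Lemma \ref{ltail} appear in \cite{Vexp}.

Section \ref{main} states four elementary lemmas, then proves the results on the
$\limsup$ (Subsection \ref{ssup}) and on the $\liminf$ (Subsection \ref{sinf}). The
lemmas are proved in Section \ref{lemmas}.

\subsection{Facts and notations}\label{facts}

From now on $0<\kappa<1$ and $p:=\kappa/2$, so that $\Psi(p)<0<\Psi(1)$. We fix
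$\delta\in(0,1)$, which tends to $0$ at the end of each proof. The letters $c$ and $C$
denote positive constants that may change from line to line. They depend only on the law
of $V$ and on fixed parameters such as $\delta$. We put
\[ A(x):=\int_0^xe^{V},\qquad G:=A(\infty),\qquad
U(y):=\int_{-\infty}^ye^{V(y)-V(x)}dx,\qquad J:=\int_0^\infty e^{-V}, \]
\[ \tau_h:=\inf\{x\ge0:V(x)\ge h\},\qquad \zeta:=\inf\{x\ge0:V(x)\le-\delta\}. \]
The \emph{descent times} are $\zeta_0:=0$ and
$\zeta_{k+1}:=\inf\{x\ge\zeta_k:V(x)\le V(\zeta_k)-\delta\}$. The variable $\zeta$ has
moments of all orders, since $\P(\zeta>x)\le\P(V(x)>-\delta)\le e^{p\delta+x\Psi(p)}$.

The following facts can be found in Chapters II and VII of \cite{Bertoin}.
\begin{itemize}
\item[(V1)] For fixed $y$, the process $(V(y)-V((y-x)-),\ x\ge0)$ has the law of
$(V(x),\ x\ge0)$. In particular $U(y)$ has the law of $G$.
\item[(V2)] Let $\P^\sharp$ have density $e^{\kappa V(x)}$ on $\sigma(V(u),\ 0\le u\le x)$
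for each $x$. Under $\P^\sharp$, $V$ is a L\'evy process with exponent
$\Psi(\kappa+\cdot)$ and positive mean, so $J<\infty$. For $h\ge 0$ we have
$\P(\tau_h<\infty)=e^{-\kappa h}$, and up to time $\tau_h$ the laws
$\P(\,\cdot\mid\tau_h<\infty)$ and $\P^\sharp$ agree. If $V$ has no jumps, then $-V$
under $\P$ has the law of $V$ under $\P^\sharp$.
\item[(V3)] We have $\P^\sharp(\zeta=\infty)>0$. Under
$\P^\sharp(\,\cdot\mid\zeta=\infty)$, the process $\delta+V$ has the law of $V^\uparrow$
after its first passage at $\delta$. Moreover $V^\uparrow(x)>0$ for $x>0$.
\end{itemize}
Since $U(x)=e^{V(x)}U(0)+\int_0^xe^{V(x)-V(u)}du$, we also have, for $M\ge0$,
\begin{equation}\label{meanU}
\E\Big[\int_0^MU\ \Big|\ V(x),\ x\le0\Big]\le Me^{M\Psi(1)}\big(U(0)+M\big).
\end{equation}

Let $B$ be a Brownian motion independent of $V$, with local time $\ell$. The diffusion is
$X(t)=A^{-1}(B(\Theta(t)))$ for an increasing time change $\Theta$, which stays below the
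hitting time of $G$ by $B$. Then
\begin{equation}\label{lt}
\LL(t,x)=e^{-V(x)}\,\ell\big(\Theta(t),A(x)\big),\qquad \int_{\mathbb{R}}\LL(t,x)\,dx=t .
\end{equation}
We write $P^V$ for the law given $V$, $H(r)$ for the hitting time of $r$ by $X$, and
$\LL^*_r(t):=\sup_{0\le x\le r}\LL(t,x)$. By transience, the total time spent in
$(-\infty,0)$ and $\sup_{x<0}\LL(\infty,x)$ are finite. The Ray--Knight theorems
\cite[Section XI.2]{RY} give two more facts.
\begin{itemize}
\item[(X1)] Fix $V$, start $X$ at $a$, and let $a\le x<b$. Then $\LL(H(b),x)$ is
exponential with mean $2\int_x^be^{V(z)-V(x)}dz$, and $H(b)$ has mean $2\int_a^bU$.
\item[(X2)] Let $\sigma$ be the time at which $\ell(\cdot,0)$ first exceeds $\mu$. Then
$\ell(\sigma,a)$ and $\ell(\sigma,-a)$, $a\ge0$, are continuous martingales started at
$\mu$, with variance $4\mu a$. The probability that $B$ stays below $a>0$ until $\sigma$
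is $e^{-\mu/2a}$.
\end{itemize}
Finally we use L\'evy's conditional Borel--Cantelli lemma \cite[Section 12.15]{Williams}.
If $(\GG_k)$ is a filtration and $\mathcal{S}_k\in\GG_{k+1}$, then $\mathcal{S}_k$ occurs
infinitely often almost surely on $\{\sum_k\P(\mathcal{S}_k\mid\GG_k)=\infty\}$.

\section{Almost sure behavior when $0<\kappa<1$}\label{main}

\subsection{Traps for the diffusion}

The first lemma says that deep traps are rare.

\begin{lemma}\label{tail}
For $\lambda>0$ and $r\ge1$,
\[ \E[\min(1,G/\lambda)]\le C\lambda^{-\kappa},\qquad
\P(H(r)\ge\lambda)\le Cr\lambda^{-\kappa}. \]
In particular $\E[G^p]<\infty$.
\end{lemma}

For $h\ge1$, we say that $V$ \emph{climbs to $h$} if $\tau_h<\zeta$ and $V\ge h-1$ on
$[\tau_h,\tau_h+1]$. On this event, $b:=\tau_h+1$ satisfies
\begin{equation}\label{climb}
b<\zeta,\qquad A(b)\ge e^{h-1},\qquad \int_0^be^{-V}\le\int_0^{\tau_h}e^{-V}+e^{1-h}.
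\end{equation}

\begin{lemma}\label{trap}
For $h\ge1$ and $0<s\le\infty$,
\[ \P\Big(V\text{ climbs to }h,\ \int_0^{\tau_h}e^{-V}\le e^\delta s\Big)
\ge c\,e^{-\kappa h}\,\P(I\le s). \]
\end{lemma}

As a consequence, the diffusion cannot travel far without building up local time.

\begin{lemma}\label{range}
For $\lambda,r\ge1$, we have
$\P\big(\LL^*_r(H(r))\le\lambda\big)\le Ce^{-cr\lambda^{-\kappa}}+C/r$.
\end{lemma}

The last lemma compares the left tails that we shall meet with those of $I$ and $\II$.

\begin{lemma}\label{ltail}
There is $M\ge1$ such that, for all $s>0$, and with $I$ independent of $G$,
\begin{align}
\P^\sharp\Big(\int_0^Me^{-V}\le e^{-\delta}s\Big)&\le2\,\P(I\le s),\label{ltail1}\\
\P\big(G+e^\delta I\le e^{2\delta}s\big)&\ge e^{-C\log^2(2+1/s)}\,\P(\II\le s).\label{ltail2}
\end{align}
\end{lemma}

\subsection{The $\limsup$}\label{ssup}

We begin with the union bound.

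\begin{prop}\label{union}
Let $\mu,r\ge1$, $0<t\le\infty$ and $s:=e^{2\delta}t/\mu$. Let $\Delta\in(0,1]$ be such
that $q:=\P(\zeta\le\Delta)\le1/2$. Then
\[ \P\big(\LL^*_r(t)>e^{2\delta}\mu\big)\le\frac{Cr}{\Delta\mu^\kappa}
\Big(\mu^{\kappa-1}+\P(\II\le s)+q\,\P(I\le s)\Big). \]
\end{prop}

\begin{proof}
By monotone convergence we may assume that $t<\infty$.

\emph{One site.} Let $\mathcal{E}$ be the event that $\LL(t,x)>e^{2\delta}\mu$ for some
$x\in[0,1]$ with $V(x)\ge-\delta$. Take $M$ from Lemma \ref{ltail} and $D=[0,M]$. When
$V$ has no jumps we also allow $D=[-M,M]$. Put $J_D:=\int_De^{-V}$. By (X2) and
Kolmogorov's maximal inequality, outside an event of $P^V$-probability at most
$C\mu^{-1}\int_De^V$ we have
\begin{equation}\label{flat}
e^{-\delta}\mu\le\ell(\sigma,A(x))\le e^\delta\mu\qquad\text{for all }x\in D.
\end{equation}
Suppose that $\mathcal{E}$ and \eqref{flat} both hold. At the site $x$ given by
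$\mathcal{E}$, \eqref{lt} yields $\ell(\Theta(t),A(x))>e^\delta\mu$. Hence
$\sigma<\Theta(t)$, and this has two consequences. First, $B$ stays below $G$ until
$\sigma$, an event of $P^V$-probability $e^{-\mu/2G}\le\min(1,2G/\mu)$. Second,
\eqref{lt} and \eqref{flat} give $t\ge e^{-\delta}\mu J_D$, that is,
$J_D\le e^{-\delta}s$. Therefore
\[ P^V(\mathcal{E})\le\pi_D:=\mathbf{1}_{\{J_D\le e^{-\delta}s\}}\min(1,2G/\mu)
+\frac{C}{\mu}\int_De^V . \]

\emph{Averaging.} Write $G=A(M)+e^{V(M)}G'$, where $G'$ is a copy of $G$ independent of
$(V(x),\ x\le M)$. Apply Lemma \ref{tail} to $G'$. Since $\int_De^V$ has finite mean, we get
\[ \E[\pi_D]\le C\mu^{-1}+C\mu^{-\kappa}\,\E\big[e^{\kappa V(M)};\,J_D\le e^{-\delta}s\big]. \]
Under the weight $e^{\kappa V(M)}$, the integral $\int_0^Me^{-V}$ has its
$\P^\sharp$-law. If $V$ has no jumps, $\int_{-M}^0e^{-V}$ is an independent variable with
that same law, by (V1) and (V2). We apply \eqref{ltail1} once if $D=[0,M]$, and to each
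half in turn if $D=[-M,M]$. This gives
\begin{equation}\label{onesite}
\E[\pi_{[0,M]}]\le\frac C\mu+\frac{C}{\mu^{\kappa}}\P(I\le s),\qquad
\E[\pi_{[-M,M]}]\le\frac C\mu+\frac{C}{\mu^{\kappa}}\P(\II\le s),
\end{equation}
the second bound being for $V$ without jumps.

\emph{All sites.} In each cell $[j\Delta,(j+1)\Delta)$, $j\ge0$, we mark the left
endpoint. We also mark the successive descent times of $V$, counted from that endpoint,
which fall in the cell. Suppose that $\LL(t,x)>e^{2\delta}\mu$ for some $x\in[0,r]$, and
let $y\le x$ be the last mark. Then $x-y\le1$ and $V(x)-V(y)\ge-\delta$, and $X$ has no
local time at $x$ before $H(y)$. So $\mathcal{E}$ holds for $X(H(y)+\cdot)-y$. Given $V$,
this is a diffusion in the potential $V(y+\cdot)-V(y)$.

At a left endpoint this potential has the law of $V$. We use \eqref{onesite} with
$D=[-M,M]$ if $V$ has no jumps and with $D=[0,M]$ otherwise, and obtain in both cases the
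bound with $\II$. The other marks are stopping times of $V$, and the $i$-th of them lies in
the cell with probability at most $q^i$. Since $\pi_{[0,M]}$ depends only on the potential
to the right, these marks contribute at most $2q\,\E[\pi_{[0,M]}]$ per cell. It remains to
sum over at most $2r/\Delta$ cells.
\end{proof}

Theorems \ref{thsup} and \ref{thbv} are both special cases of the following criterion.

\begin{prop}\label{crit}
Let $\eps(t):=a(\log\log t)^{-\beta}$ with $a>0$ and $\beta\ge0$, and let $\eta>0$. Put
$\Lambda:=\limsup_{t\to\infty}\eps(t)\LL^*(t)/t$.
\begin{itemize}
\item[(i)] If $\P(\II\le\eps(t))\le(\log t)^{-1-\eta}$ for large $t$, then $\Lambda\le1$
almost surely.
\item[(ii)] If $\P(\II\le\eps(t))\ge(\log t)^{-1+\eta}$ for large $t$, then $\Lambda\ge1$
almost surely.
\end{itemize}
\end{prop}

\begin{proof}[Proof of (i)]
Take
\[ t_n:=e^{n\delta},\qquad \mu_n:=e^{2\delta}t_n/\eps(t_n),\qquad
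r_n:=\mu_n^\kappa(\log n)^2,\qquad \Delta_n:=(\log n)^{-2}. \]
Then $q_n:=\P(\zeta\le\Delta_n)$ tends to $0$, and Proposition \ref{union} gives
\[ \P\big(\LL^*_{r_n}(t_n)>e^{2\delta}\mu_n\big)\le C(\log n)^4
\Big(\mu_n^{\kappa-1}+Cn^{-1-\eta}+q_n\P(I\le\eps(t_n))\Big). \]
This is summable. Indeed, if $V$ has jumps then $I=\II$, and otherwise
$q_n\le Ce^{-c(\log n)^2}$ by the Gaussian tail. By Lemma \ref{range}, the probabilities
$\P(\LL^*_{r_n}(H(r_n))\le e^{2\delta}\mu_n)$ are summable too. So almost surely, for large $n$,
\[ \LL^*_{r_n}(t_n)\le e^{2\delta}\mu_n<\LL^*_{r_n}(H(r_n)). \]
This forces $t_n<H(r_n)$. As the local time is bounded on the negative half-line, we get
$\LL^*(t_n)\le e^{4\delta}t_n/\eps(t_n)$ for large $n$. Since $\LL^*$ is non-decreasing
and $\eps(t_{n-1})\sim\eps(t_n)$, it follows that $\Lambda\le e^{5\delta}$.
\end{proof}

\begin{proof}[Proof of (ii)]
For $k\ge k_0$, with $k_0$ large, put
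\[ \eps_k:=\eps(k),\qquad M_k:=(\log\log k)^2,\qquad s_k:=(kM_k^2)^{1/\kappa},\qquad
h_k:=\log(s_kM_k/\eps_k). \]
Note that $e^{-\kappa h_k}=k^{-1}(\log k)^{o(1)}$. Starting from $z_{k_0}:=0$, define
\[ y_k:=z_k+M_k,\qquad z_{k+1}:=\inf\{x\ge y_k:V(x)\le V(y_k)-\delta\}. \]
The $k$-th trial is the stretch $[z_k,z_{k+1}]$, and $y_k$ is the candidate for the bottom
of a trap. Let $\GG_k$ be generated by $V$ on $(-\infty,z_k]$ and by $X$ up to time
$H(z_k)$. The increments of $V$ after $z_k$ are independent of $\GG_k$. In particular
\[ Q_k:=\int_{z_k}^{y_k}e^{V(y_k)-V(x)}dx \]
is independent of $\GG_k$, and by (V1) it has the law of $A(M_k)\le G$.

\emph{Step 1: the past is usually harmless.} We claim that the event
\[ \mathcal{A}_k:=\{H(z_k)\le s_k,\ U(z_k)\le\log k\}\in\GG_k \]
has probability tending to $1$. The lengths $z_{k+1}-y_k$ are independent copies of
$\zeta$, so almost surely $z_k\le2kM_k$ for large $k$. Lemma \ref{tail} then gives
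$\P(H(z_k)>s_k)\to0$. Next, $V\ge V(z_{k+1})$ on $[y_k,z_{k+1}]$, so that
\[ U(z_{k+1})\le U(y_k)+(z_{k+1}-y_k),\qquad U(y_k)=Q_k+e^{V(y_k)-V(z_k)}U(z_k). \]
Taking moments of order $p<1$, we get
$\E[U(z_{k+1})^p]\le e^{\Psi(p)}\E[U(z_k)^p]+\E[G^p]+\E[\zeta^p]$. These moments are thus
bounded, and the claim follows.

\emph{Step 2: a narrow trap.} Let $\mathcal{B}_k$ be the event that
$V(y_k+\cdot)-V(y_k)$ climbs to $h_k$ and that, with $b_k$ the site where this climb ends
(one unit after the hitting time),
\begin{equation}\label{good}
\int_{z_k}^{y_k}U\le s_k,\qquad \int_{-\infty}^{b_k}e^{V(y_k)-V(x)}dx\le e^{3\delta}\eps_k .
\end{equation}
We show that $\P(\mathcal{B}_k\mid\GG_k)\ge1/(k\log k)$ on $\mathcal{A}_k$ for large $k$.
Let $\mathcal{N}_k$ be the event that $\int_{z_k}^{y_k}U>s_k$ or
$U(y_k)>Q_k+1/\log k$. On $\mathcal{A}_k$, Markov's inequality and \eqref{meanU} give
\[ \P(\mathcal{N}_k\mid\GG_k)\le\frac{M_ke^{M_k\Psi(1)}(\log k+M_k)}{s_k}
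+(\log k)^{2p}e^{M_k\Psi(p)}\le(\log k)^{-2}. \]
By \eqref{climb}, for large $k$ the event $\mathcal{B}_k$ holds as soon as three things
happen: $\mathcal{N}_k$ fails, the climb takes place, and the sum of $Q_k$ and the integral
in Lemma \ref{trap} is at most $e^{2\delta}\eps_k$. We apply that lemma conditionally on
$\GG_k$ and on the potential to the left of $y_k$. On $\mathcal{A}_k$ this gives
\[ \P(\mathcal{B}_k\mid\GG_k)\ge c\,e^{-\kappa h_k}
\Big(\P\big(G+e^\delta I\le e^{2\delta}\eps_k\big)-(\log k)^{-2}\Big). \]
By \eqref{ltail2} and the hypothesis, the right-hand side is at least
$k^{-1}(\log k)^{-1+\eta-o(1)}$, which is more than we need.

\emph{Step 3: the diffusion in the trap.} Condition on $\GG_k$ and on $V$, and assume
$\mathcal{A}_k\cap\mathcal{B}_k$. By (X1) and \eqref{climb}, the local time
$\xi:=\LL(H(b_k),y_k)$ is exponential with mean
\[ g:=2\int_{y_k}^{b_k}e^{V(z)-V(y_k)}dz\ge 2e^{h_k-1}=\frac{2s_kM_k}{e\,\eps_k}. \]
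By \eqref{good}, $U(z)\le e^{V(z)-V(y_k)}e^{3\delta}\eps_k$ for $z\le b_k$. So, for large
$k$, the conditional mean of $H(b_k)$ is
\[ H(z_k)+2\int_{z_k}^{b_k}U\le3s_k+e^{3\delta}\eps_kg\le e^{4\delta}\eps_kg . \]
Thus $Y:=\xi-e^{-5\delta}H(b_k)/\eps_k$ has conditional mean at least $(1-e^{-\delta})g$.
On the other hand $Y\le\xi\mathbf{1}_{\{Y>0\}}$, and $\xi$ has second moment $2g^2$. By
the Cauchy--Schwarz inequality, $Y>0$ with conditional probability at least
$(1-e^{-\delta})^2/2$.

\emph{Step 4: conclusion.} The event
$\mathcal{S}_k:=\mathcal{A}_k\cap\mathcal{B}_k\cap\{Y>0\}$ belongs to $\GG_{k+1}$, because
$b_k<z_{k+1}$. Steps 2 and 3 give
$\P(\mathcal{S}_k\mid\GG_k)\ge c\,\mathbf{1}_{\mathcal{A}_k}/(k\log k)$ for large $k$. By
Step 1,
\[ \Big(\sum_{k\le n}\frac{\mathbf{1}_{\mathcal{A}_k}}{k\log k}\Big)\Big/
\Big(\sum_{k\le n}\frac1{k\log k}\Big)\longrightarrow1 \]
in $L^1$, hence almost surely along a subsequence. So
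$\sum_k\P(\mathcal{S}_k\mid\GG_k)=\infty$ almost surely, and $\mathcal{S}_k$ occurs
infinitely often. When it occurs, the time $t=H(b_k)$ satisfies
$\eps_k\LL^*(t)/t\ge e^{-5\delta}$.

It remains to replace $\eps_k$ by $\eps(t)$. Lemma \ref{tail} and Borel--Cantelli along
$r=2^n$ show that almost surely $H(r)\le r^{2/\kappa}$ for large $r$. Since
$b_k\le z_{k+1}\le k^2$ for large $k$, we get $t\le k^{4/\kappa}$. Hence
$\eps(t)\ge\eps(k^{4/\kappa})\sim\eps_k$, and $\Lambda\ge e^{-5\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsup}]
Take $\eps(t)=\big(C_0/((1\pm\eta)\log\log t)\big)^{\gamma-1}$ with $0<\eta<1$, so that
\[ \exp\big(-C_0\,\eps(t)^{-1/(\gamma-1)}\big)=(\log t)^{-(1\pm\eta)} . \]
Apply Proposition \ref{crit}(i) with the sign $+$ and Proposition \ref{crit}(ii) with the
sign $-$, and let $\eta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbv}]
Here $\II=I$, and the law of $I$ has support $[1/d,\infty)$ \cite[Remark 1.8]{Vexp}. Take
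$\beta=0$ and $\eta=1/2$ in Proposition \ref{crit}. Part (i) applies to every $a<1/d$, and
part (ii) to every $a>1/d$.
\end{proof}

\subsection{The $\liminf$}\label{sinf}

The statements of Theorem \ref{thinf} that concern only $V$ are proved in Section
\ref{lemmas}:

\begin{lemma}\label{zero}
The function $F$ has a smallest positive zero $\theta_*$. If $V$ has unbounded variation,
then \eqref{inf2} holds.
\end{lemma}

Under $\P_z$, let $R$ be a two-dimensional squared Bessel process started at $z$ and
independent of $V$. Put
\[ Z(u):=e^{V(u)}N(u),\qquad N(u):=R\Big(\int_0^ue^{-V}\Big). \]
By the scaling of $R$, this is a strong Markov process without positive jumps
\cite[Lemma 3.1]{Singh}. Unless stated otherwise it starts from $0$. Let $0\le r<r'$. By
\eqref{lt}, the first Ray--Knight theorem and (V1), the \emph{profile}
\[ \LL\big(H(r'),(r'-u)-\big),\qquad 0\le u\le r'-r, \]
has the law of $Z$ on $[0,r'-r]$; see \cite[Section 2]{Singh}. Profiles over intervals with
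disjoint interiors are independent. Indeed, they are independent given $V$, and the
conditional law of each depends only on the increments of $V$ in its interval.

We record three properties of $Z$. First,
$\E_z[Z(u)\mid V]=ze^{V(u)}+2\int_0^ue^{V(u)-V(x)}dx$. Let $\phi$ be concave with
$0\le\phi(z)\le Kz^\kappa$; it is then subadditive. Jensen's inequality gives
\begin{equation}\label{Z1}
\E_z[\phi(Z(u))]\le\E[\phi(ze^{V(u)})]+CK,\qquad 0\le u\le1 .
\end{equation}
Second, $R^\kappa$ is a submartingale and $\E[e^{\kappa V(u)}]=1$, so $Z^\kappa$ is a
submartingale. Doob's inequality and \eqref{Z1} with $\phi(z)=z^\kappa$ give
\begin{equation}\label{Z2}
\P_z\Big(\sup_{[0,m]}Z\ge\lambda\Big)\le(z^\kappa+Cm)\lambda^{-\kappa},\qquad m\in\mathbb{N}.
\end{equation}
Third, $dN=2e^{-V}du+2(Ne^{-V})^{1/2}dW$ for a Brownian motion $W$ independent of $V$. By
It\^o's formula, for each integer $j\ge1$,
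\begin{equation}\label{Z3}
Z(u)^j-\int_0^u\big(\Psi(j)Z^j+2j^2Z^{j-1}\big)\quad\text{is a local martingale.}
\end{equation}

\begin{proof}[Proof of the lower bound in \eqref{inf1}]
Consider the concave function
\[ \phi(z):=\int_0^1\min\big((z/s)^\kappa,(z/s)^p\big)\,ds
\le\frac{\min(z^\kappa,z^p)}{1-\kappa}. \]
For $w\ge0$, the mean of $\min\big((we^{V(1)})^\kappa,(we^{V(1)})^p\big)$ is at most
$\min(w^\kappa,e^{\Psi(p)}w^p)$. This is at most
$\min(w^\kappa,w^p)-cw^p\mathbf{1}_{\{w\ge1\}}$. Taking $w=z/s$ and integrating in $s$,
\[ \E[\phi(ze^{V(1)})]\le\phi(z)-c\min(z,z^p)\le\phi(z)-c\min(z,1)\,(1+\phi(z)). \]
Let $\lambda\ge1$ and $\Phi(z):=1+\phi(z/\lambda)$. By \eqref{Z1},
\[ \E_z[\Phi(Z(1))]\le\Phi(z)\exp\big(C\lambda^{-\kappa}-c\min(z/\lambda,1)\big). \]
We iterate this along the times $u,u+1,\dots,u+r$, where $u\in[0,1]$ and
$r\in\mathbb{N}$, using $\Phi\ge1$ and $\E[\Phi(Z(u))]\le C$. We then average over $u$ by
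Jensen's inequality. The result is
\begin{equation}\label{expmom}
\E\exp\Big(\frac c\lambda\int_0^r\min(Z,\lambda)\Big)\le Ce^{Cr\lambda^{-\kappa}} .
\end{equation}
Take $\lambda_n:=2^n$ and $r_n:=\lceil K\lambda_n^\kappa\log n\rceil$ with $K$ large. By
Lemma \ref{range}, \eqref{expmom} and Borel--Cantelli, there is a constant $K'$ such that
almost surely, for large $n$,
\[ \LL^*(H(r_n))>\lambda_n,\qquad
\int_0^{r_n}\min\big(\LL(H(r_n),x),\lambda_n\big)\,dx\le K'\lambda_n\log n . \]
In particular $\LL^*(t)\to\infty$. For large $t$, choose $n$ with
$\lambda_{n-1}<\LL^*(t)\le\lambda_n$. Then $t<H(r_n)$, so the time spent in $[0,\infty)$
before $t$ is at most $K'\lambda_n\log n$. The time spent in $(-\infty,0)$ is bounded.
Hence $t\le C\LL^*(t)\log\log\LL^*(t)$ for large $t$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{inf1}]
Let $\lambda=\lambda_n:=e^{n(\log n)^2}$ and $w=w_n:=(1-\delta)\theta_*^{-1}\log n$. We
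first show that, for large $n$, there is a number $d_n\in[1,2w^2\lambda^\kappa]$ with
\begin{equation}\label{small}
\P\Big(\sup_{[0,d_n]}Z\le e^\delta\lambda,\ \int_0^{d_n}Z\ge w\lambda\Big)\ge\frac1n .
\end{equation}
Put $r:=w^2\lambda^\kappa$ and $\Sigma(u):=\lambda^{-1}\int_0^uZ$. Let $T$ be the hitting
time of $\lambda$ by $Z$, and $\rho$ the hitting time of $w$ by $\Sigma$. Consider
$f(z):=F(\theta_*z/\lambda)=\sum_ja_jz^j$. We have $f(0)=1$ and $f(\lambda)=0$. Moreover,
on $[0,\lambda]$,
\[ \sum_j\Psi(j)a_jz^j=-\frac{\theta_*z}{\lambda}f(z),\qquad
\Big|\sum_j2j^2a_jz^{j-1}\Big|\le\frac C\lambda,\qquad |f(z)|\le C . \]
Up to time $T$ the process $Z$ stays in $[0,\lambda]$, so we may sum \eqref{Z3} term by
term. Thus $f(Z)e^{\theta_*\Sigma}$ is a martingale up to $T$, apart from a drift of
absolute value at most $Ce^{\theta_*\Sigma}/\lambda$. We stop at $\rho\wedge T\wedge r$,
where $e^{\theta_*\Sigma}\le e^{\theta_*w}=n^{1-\delta}$, and use $f(Z(T))=0$. This gives
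\[ 1-Cnr/\lambda\le Cn^{1-\delta}\,\P(\rho\wedge r<T). \]
Now $nr/\lambda\to0$ because $\kappa<1$, and $\P(T>r)\le Ce^{-cw^2}+C/r=o(1/n)$ by Lemma
\ref{range}. Hence
\[ \P(\rho<T,\ \rho\le r)\ge c\,n^{-1+\delta}. \]
Let $m:=\lfloor c_1\lambda^\kappa\rfloor$, with $c_1\in(0,1)$ a small constant. By
\eqref{Z2}, from any starting point in $[0,\lambda]$ the process $Z$ stays below
$e^\delta\lambda$ for a time $m$ with probability at least $c$. The interval $[0,r]$ is
covered by $Cw^2$ intervals $[(i-1)m,im]$. For one of them, the probability that it
contains $\rho$ and that $\rho<T$ is at least $cw^{-2}n^{-1+\delta}$. The strong Markov
property at $\rho$ now gives \eqref{small} with $d_n:=im$.

Put $r_n:=d_{n_0}+\dots+d_n$, with $n_0$ large. The profiles over the intervals
$[r_{n-1},r_n]$ are independent, so almost surely infinitely many of them satisfy the event
in \eqref{small}. To the left of $r_{n-1}$ we use Proposition \ref{union} with $t=\infty$
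and a fixed $\Delta$. Since $r_{n-1}\le n^2\lambda_{n-1}^\kappa$ for large $n$, it gives
\[ \P\big(\LL^*_{r_{n-1}}(\infty)>\lambda_n\big)\le Cr_{n-1}\lambda_n^{-\kappa}
\le Cn^2e^{-\kappa(\log n)^2}, \]
which is summable. So almost surely, for infinitely many $n$, we have both
$\LL^*(H(r_n))\le e^\delta\lambda_n$ and $H(r_n)\ge w_n\lambda_n$. At $t=w_n\lambda_n$ this
means that $\LL^*(t)\le e^\delta t/w_n$, while $\log\log t\sim\log n$. The $\liminf$ is
therefore at most $e^\delta\theta_*/(1-\delta)$.
\end{proof}

\section{Some lemmas}\label{lemmas}

\subsection{Right tails}

The process $e^{V}-\Psi(1)A$ is a martingale under $\P$, and $e^{V}-\Psi(1+\kappa)A$ is a
martingale under $\P^\sharp$. We stop them at $\tau_h\wedge x$ and let $x\to\infty$. By
(V2), for $h\ge0$,
\begin{equation}\label{Atau}
\E[A(\tau_h)]=\frac{e^{(1-\kappa)h}-1}{\Psi(1)},\qquad
\E^\sharp[A(\tau_h)]=\frac{e^h-1}{\Psi(1+\kappa)} .
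\end{equation}

\begin{proof}[Proof of Lemma \ref{tail}]
We may assume that $\lambda\ge1$. With $h=\log\lambda$ we have
$\min(1,G/\lambda)\le\mathbf{1}_{\{\tau_h<\infty\}}+A(\tau_h)/\lambda$, so the first bound
follows from (V2) and \eqref{Atau}.

By (X1) and \eqref{meanU}, the mean of $H(1)$ given $U(0)$ is at most $C(1+U(0))$. Jensen's
inequality, (V1) and the first bound give $\E[\min(1,H(1)/\lambda)]\le C\lambda^{-\kappa}$.
Each $H(k+1)-H(k)$ has the law of $H(1)$, and $x\mapsto\min(1,x)$ is subadditive. Hence
$\P(H(r)\ge\lambda)\le C\lceil r\rceil\lambda^{-\kappa}$.
\end{proof}

\subsection{Left tails and traps}

We first compare $J$ with $I$. For all $s>0$,
\begin{equation}\label{JI}
\P^\sharp(\zeta=\infty,\ J\le e^\delta s)\ge c\,\P(I\le s),\qquad
\P^\sharp(J\le s)\le\P(I\le s).
\end{equation}
To see this, let $I_\delta\le I$ be the integral of $e^{-V^\uparrow}$ after the first
passage of $V^\uparrow$ at $\delta$. By (V3), under $\P^\sharp(\,\cdot\mid\zeta=\infty)$
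the variable $J$ has the law of $e^\delta I_\delta$. This gives the first inequality.

Under $\P^\sharp$ there is a last finite descent time, and $V\le0$ at that time. By the
strong Markov property at each $\zeta_k$, the increments of $V$ after the last descent
time have law $\P^\sharp(\,\cdot\mid\zeta=\infty)$. Hence
$\P^\sharp(J\le s)\le\P(I_\delta\le s)$. This holds for every $\delta$, and
$I_\delta\uparrow I$ as $\delta\downarrow0$. The second inequality follows.

\begin{proof}[Proof of Lemma \ref{trap}]
By (V2) and \eqref{JI},
\[ \P\Big(\tau_h<\zeta,\ \int_0^{\tau_h}e^{-V}\le e^\delta s\Big)
\ge e^{-\kappa h}\,\P^\sharp(\zeta=\infty,\ J\le e^\delta s)
\ge c\,e^{-\kappa h}\,\P(I\le s). \]
By the Markov property at $\tau_h$, completing the climb costs the factor
$\P(\inf_{[0,1]}V\ge-1)$. This factor is positive, because the event has positive
$\P^\sharp$-probability by (V3).
\end{proof}

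\begin{proof}[Proof of Lemma \ref{range}]
Let $\xi_k:=\LL(H(\zeta_{k+1}),\zeta_k)$. Given $V$, these are independent exponential
variables, and by (X1) their means are independent copies of $2A(\zeta)$. So the $\xi_k$
are \emph{iid}. If $V$ climbs to $1+\log\lambda$, then $A(\zeta)\ge\lambda$. Lemma
\ref{trap} with $s=\infty$ therefore gives $\P(\xi_0>\lambda)\ge c\lambda^{-\kappa}$. Take
$n=\lfloor r/(2\E[\zeta])\rfloor$. The probability to be bounded is at most
$(1-c\lambda^{-\kappa})^n+\P(\zeta_n>r)$, and $\P(\zeta_n>r)\le C/r$ by Chebyshev's
inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ltail}]
Choose $M\ge1$ with $\P^\sharp(J\le\delta M)\ge1/2$, and put $v:=e^{-\delta}s$. Let $\tau$
be the first $x\ge0$ with $e^{-V(x)}\le v/M$. If $\int_0^Me^{-V}\le v$, then $\tau\le M$
and $\int_0^\tau e^{-V}\le v$. Also $\int_\tau^\infty e^{-V}\le(v/M)J'$, where $J'$ is a
copy of $J$ independent of the path up to $\tau$. Hence
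\[ \tfrac12\,\P^\sharp\Big(\int_0^Me^{-V}\le v\Big)\le\P^\sharp\big(J\le(1+\delta)v\big)
\le\P(I\le s), \]
by \eqref{JI}. This is \eqref{ltail1}.

If $V$ has no jumps, then $G$ has the $\P^\sharp$-law of $J$. By \eqref{JI},
$\P(G\le e^\delta v)\ge c\,\P(I'\le v)$ for all $v$. Conditioning on $I$, we get
$\P(G+e^\delta I\le e^\delta s)\ge c\,\P(I+I'\le s)$, which implies \eqref{ltail2}.

If $V$ has jumps, the left-hand side of \eqref{ltail2} is at least
$\P(G\le(e^{2\delta}-e^\delta)s)\,\P(I\le s)$. It is thus enough to show that
$\P(G\le v)\ge e^{-C\log^2v}$ for small $v$. Choose $a>0$ such that jumps smaller than $-a$
occur at a rate $\nu>0$, and let $m$ be a median of $G$. For small $u$, put
$n:=\lceil a^{-1}\log(1/u)\rceil$ and consider three independent events:
\begin{itemize}
\item there are exactly $n$ such jumps in $[0,u]$;
\item the process $V$ with these jumps removed stays below $1$ on $[0,u]$;
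\item $\int_u^\infty e^{V(x)-V(u)}dx\le m$.
\end{itemize}
They occur together with probability at least
$\frac14e^{-\nu u}(\nu u)^n/n!\ge e^{-C\log^2u}$. In that case
$G\le eu+e^{1-na}m\le e(1+m)u$.
\end{proof}

\subsection{The first zero of $F$}

This subsection is needed only for Theorem \ref{thinf}. To recognize the constant in
\eqref{inf2} we use two classical results.
\begin{itemize}
\item The process $V^\uparrow$ up to its last passage at $h$ has the law of
$(h-V((\tau_h-x)-),\ 0\le x<\tau_h)$ under $\P^\sharp$ \cite[Theorem VII.18]{Bertoin}.
\item If $V$ has unbounded variation, then $h-V$ conditioned on $\tau_h=\infty$ converges
in law to $\hat V^\uparrow$ in the Skorokhod space as $h\downarrow0$ \cite[Theorem 2]{CD}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{zero}]
Define $\theta_0>0$ by $1/\theta_0=1/\Psi(1)-1/\Psi(1+\kappa)$. Let $h>0$ and $u:=e^{-h}$.
By \eqref{Atau} and (V2),
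\begin{equation}\label{psi}
\E[uG;\ \tau_h=\infty]=\frac{u^\kappa-u}{\Psi(1)}-\frac{u^\kappa(1-u)}{\Psi(1+\kappa)} .
\end{equation}
Suppose that $F>0$ on $[0,\theta]$. Summing the martingales $e^{jV}-\Psi(j)\int e^{jV}$
term by term, we see that $F(\theta ue^{V})e^{\theta uA}$, stopped at $\tau_h$, is a
positive local martingale. By Fatou's lemma,
\[ F(\theta u)\ge\E[e^{\theta uG};\ \tau_h=\infty]
\ge1-u^\kappa+\theta\,\E[uG;\ \tau_h=\infty]. \]
As $u\to0$, the left-hand side is $1+O(u)$ and the right-hand side is
$1+(\theta/\theta_0-1)u^\kappa+O(u)$. Hence $\theta\le\theta_0$. Since $F$ is continuous
and $F(0)=1$, it has a smallest positive zero, and $\theta_*\le\theta_0$.

Now assume that $V$ has unbounded variation. The first result recalled above and
\eqref{Atau} give
$\E[I(V^\uparrow)]=\lim_{h\to\infty}e^{-h}\E^\sharp[A(\tau_h)]=1/\Psi(1+\kappa)$. The
second result, Fatou's lemma and \eqref{psi} give
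\[ \E[I(\hat V^\uparrow)]\le\lim_{h\downarrow0}\frac{\E[uG;\ \tau_h=\infty]}{1-u^\kappa}
=\frac{1-\kappa}{\kappa\Psi(1)}-\frac1{\kappa\Psi(1+\kappa)} . \]
The sum of the two means is therefore at most $(1-\kappa)/(\kappa\theta_0)$. Since
$\theta_*\le\theta_0$, this proves \eqref{inf2}.
\end{proof}

\end{document}
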